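\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Descent of positive scalar curvature]
{Descent of positive scalar curvature on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete Riemannian $n$-manifold on which $-\gamma\triangle+R$ is positive, for some
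$\gamma<\frac{4n}{n-1}$, admits a complete metric of positive scalar curvature. The constant is sharp.
Together with an existence result for complete stable minimal hypersurfaces, this extends the
Schoen--Yau descent to noncompact manifolds and to ends, up to dimension seven.
\end{abstract}


\maketitle

\section{Introduction} \label{sect1}

Let $M$ be a closed Riemannian manifold with positive scalar curvature, of dimension between four and
seven, and let $\xi\in\HH^1(M;\Z)$. The descent of Schoen and Yau \cite{SY1} has two steps. One first
minimizes area to get a stable minimal hypersurface $\Sigma$ dual to $\xi$. Stability implies that
$-2\triangle+R_\Sigma$ is a positive operator, and a conformal change then gives a metric of positive
scalar curvature on $\Sigma$.

If $M$ is complete and noncompact then both steps can fail. Minimizers on larger and larger domains
may have unbounded area in a fixed compact set, so that $\xi$ is lost in the limit. Also, the conformal
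factor may decay so quickly that the new metric on $\Sigma$ is incomplete.

Completeness is essential here. If $X$ is any closed manifold then $[0,\infty)\times X$ has an
incomplete metric of positive scalar curvature. Lott \cite{Lott} raised the question of when it has a
complete one. He constructed such metrics for certain circle bundles $X$, and ruled them out for
surfaces of genus greater than one under an assumption on area growth. Chodosh, Lai and Xu \cite{CLX}
had earlier excluded the interiors of higher genus handlebodies under a bounded geometry assumption,
which You and Zhang \cite{YZ} have since removed.

For stable minimal surfaces in three-manifolds, the conformal metric is complete by a theorem of
Fischer-Colbrie \cite{FC}. In higher dimensions the practice has been to give up the conformal change
and to carry along a weight function, or a warped circle factor \cite{GL,Gromov1,Gromov2,SWWZ}. One
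then works with a condition that looks weaker than positive scalar curvature, and each obstruction has
to be proved again for that condition. Our first result says that the two conditions are satisfied by
the same manifolds. We write $P\ge V$ if $\int\phi P\phi\ge\int V\phi^2$ for all smooth compactly
supported $\phi$.

\begin{theorem} \label{thm1}
Let $(M,g)$ be a complete connected noncompact Riemannian manifold of dimension $n\ge3$, and let
$0<\gamma<\frac{4n}{n-1}$. Suppose that $-\gamma\triangle+R\ge V$ for a continuous function $V\ge0$.
\begin{itemize}
\item[(a)] If $V\not\equiv0$, or if $g$ is not Ricci flat, then $M$ admits a complete Riemannian metric
with positive scalar curvature.
\item[(b)] If $\inf V>0$ then $M$ admits a complete Riemannian metric with uniformly positive scalar
curvature.
\end{itemize}
\end{theorem}

Part (a) is false for $\gamma=\frac{4n}{n-1}$, in every dimension; see Remark \ref{rem1}. The same range
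of $\gamma$ occurs in Castillon's theorem about surfaces \cite{Castillon} and in obstruction theorems for
particular manifolds; see \cite{HKKZ}, \cite{Liu} and the references there.

By the Gauss equation, a two-sided stable minimal hypersurface $\Sigma$ in $M$ satisfies
\begin{equation} \label{1.1}
-2\triangle+R_\Sigma\ge R_M+|\II|^2 .
\end{equation}
Hence Theorem \ref{thm1} supplies the second step of the descent, in all dimensions.

\begin{corollary} \label{cor1}
Let $\Sigma$ be a complete connected noncompact two-sided stable minimal hypersurface, of dimension at
least three, immersed in a manifold with nonnegative scalar curvature. Then $\Sigma$ admits a complete
metric with positive scalar curvature, or it is totally geodesic and Ricci flat.
\end{corollary}

We also carry out the first step. This gives the following descent theorem, whose second part applies
to ends. Nothing is assumed about the decay of the scalar curvature, or about the geometry or topology
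at infinity.

\begin{theorem} \label{thm2}
Let $M$ be a complete connected noncompact Riemannian manifold with positive scalar curvature, of
dimension $4\le n\le7$. Let $\xi\in\HH^1(M;\Z)$.
\begin{itemize}
\item[(a)] Suppose that $\partial M=\emptyset$ and that $K\subset M$ is compact. Then there are an
$(n-1)$-manifold $\Sigma$ admitting a complete metric with positive scalar curvature, and a cooriented
immersion $\iota:\Sigma\to M$, such that $\iota^{-1}(K)$ is compact and $\iota$ has intersection number
$\xi(c)$ with every loop $c$ in $K$.
\item[(b)] Suppose that $\partial M$ is compact and nonempty. Then there are an $(n-1)$-manifold
$\Sigma$ with compact boundary, admitting a complete metric with positive scalar curvature, and a
cooriented immersion $(\Sigma,\partial\Sigma)\to(M,\partial M)$, such that $\partial\Sigma$ is dual to
$\xi|_{\partial M}$.
\end{itemize}
\end{theorem}

To prove Theorem \ref{thm1} we make a conformal change, allowing the result to be incomplete, and then
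lengthen a sequence of compact bands by solving an equation of prescribed mean curvature type. Such
graph deformations go back to the use of Jang's equation in \cite{SY2}. Weighted versions are developed
in \cite{OA1,OA2}. In particular, \cite{OA1} has a flux that is turned down at small slopes and a right-hand side
that increases with the height, and we use both devices. The deformations in \cite{OA1,OA2} produce
weighted metrics, whereas ours produces an unweighted one. Our barrier functions are modeled on those
for Gromov's $\mu$-bubbles \cite{Gromov1}. The last step in the proof of part (b) is a theorem of Wang and
Zhu \cite{WZ}. For Theorem \ref{thm2}, we use the Borsuk--Ulam theorem to show that the boundary values
of the minimizers can be chosen so that their areas in a given compact set stay bounded.

Sections \ref{sect2} and \ref{sect3} contain the proofs of Theorems \ref{thm1} and \ref{thm2},
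respectively. Some consequences and remaining questions are in Section \ref{sect4}.

\section{Proof of Theorem \ref{thm1}} \label{sect2}

We first reduce part (a) to a statement about completing a metric of positive scalar curvature.
Throughout the section, $a=\frac{n}{n-1}$.

\subsection*{The conformal change}
The following lemma is standard.

\begin{lemma} \label{lem1}
Let $P=-\gamma\triangle+Q$, with $\gamma>0$ and $Q$ smooth, on a connected Riemannian manifold without
boundary, not necessarily complete. Suppose that $P\ge V$, where $V\ge0$ is continuous and
$V\not\equiv0$. Then there is a smooth $\varphi>0$ with $P\varphi>0$.
\end{lemma}

\begin{proof}
If the manifold is closed, take the first eigenfunction. Otherwise, let $\{\Omega_i\}$ be an exhaustion
by connected smooth domains that meet $\{V>0\}$. The first Dirichlet eigenvalue of $P$ on $\Omega_i$ is
positive. Given a smooth compactly supported $\eta\ge0$, let $v_i\ge0$ solve $Pv_i=\eta$ on $\Omega_i$ with
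zero boundary values. Then $\int Vv_i^2\le\int\eta v_i$. On each compact set, the Harnack inequality gives
$\sup v_i\le C(1+\inf v_i)$ for large $i$. Hence the $v_i$ are locally bounded, and we obtain a global
solution $v\ge0$ of $Pv=\eta$. Do this for each member of a partition of unity and add the solutions,
with sufficiently small positive coefficients. The sum satisfies $\varphi\ge0$ and $P\varphi>0$, so it has no
zeros.
\end{proof}

Given $\varphi>0$, put
\begin{equation} \label{2.1}
\psi=-\frac{\gamma}{2(n-1)}\log\varphi,\qquad h=e^{-2\psi}g,\qquad
\kappa=\frac{4(n-1)^2}{\gamma}-(n-1)(n-2).
\end{equation}
The formula for a conformal change gives
\begin{equation} \label{2.2}
R_h=e^{2\psi}\,\frac{-\gamma\triangle_g\varphi+R_g\varphi}{\varphi}+\kappa|d\psi|_h^2 .
\end{equation}
The inequality $\gamma<\frac{4n}{n-1}$ is equivalent to $\kappa>\frac1a$.

\begin{proposition} \label{prop1}
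Let $M$ be a connected manifold of dimension $n\ge3$ with compact, possibly empty, boundary. Let $h$ be a
Riemannian metric on $M$ and let $\psi\in C^\infty(M)$. Suppose that $e^{2\psi}h$ is complete and that
$R_h>\kappa|d\psi|_h^2$ for some $\kappa>\frac{n-1}{n}$. Then $M$ admits a complete metric with positive
scalar curvature.
\end{proposition}

This implies Theorem \ref{thm1}(a). If $V\not\equiv0$, apply Lemma \ref{lem1} and (\ref{2.2}). If
$V\equiv0$, there is a positive solution of $-\gamma\triangle\varphi+R\varphi=0$ \cite[Theorem 1]{FCS}.
Choose $\gamma'\in(\gamma,\frac{4n}{n-1})$ and put $V'=\gamma(1-\gamma/\gamma')|d\log\varphi|^2$. Then
$\varphi^{\gamma/\gamma'}$ is annihilated by $-\gamma'\triangle+R-V'$, so $-\gamma'\triangle+R\ge V'$. We are
in the previous case unless $\varphi$ is constant. In that event $R=0$, and Kazdan \cite{Kazdan} showed
that a complete scalar flat metric which is not Ricci flat can be deformed to a complete metric of
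positive scalar curvature.

We now prepare to prove Proposition \ref{prop1}, assuming as we may that $M$ is noncompact. All
geometric quantities refer to $h$ unless otherwise indicated. Since $e^{2\psi}h$ is complete, there is a
smooth proper function $t:M\to[0,\infty)$ with $|dt|\le e^\psi$. Fix a smooth function $\theta:\R\to[0,1]$
with $\theta=0$ on $(-\infty,1]$, $\theta=1$ on $[2,\infty)$ and $0\le\theta'\le2$.

\subsection*{A deformation of the metric}
Let $0<\epsilon\le\frac18$. For $w\ge0$, define $\tau$ and $\alpha\in[0,\frac\pi2)$ by
\begin{equation} \label{2.3}
\tau=\tan\alpha=\epsilon w+\tfrac18w^2\theta(w).
\end{equation}
Put $s=\sin\alpha$, $c=\cos\alpha$ and $k=-w\frac{d}{dw}\log c=\frac{w\tau\tau_w}{1+\tau^2}$. Then
\begin{equation} \label{2.4}
0<\frac sw\le1,\qquad 0<\frac{ds}{dw}\le2,\qquad 0\le k\le2,\qquad s\le\epsilon\ \text{ if }w\le1 .
\end{equation}
For the second bound, $\frac{ds}{dw}=c^3\tau_w$, where $\tau_w\le2$ if $w\le2$ and $\tau_w\le\tau$ if $w\ge2$.
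The third bound says that $\tau(w\tau_w-2\tau)\le2$. The left-hand side is nonpositive outside of $[1,2]$ and is
at most $\frac34\cdot2$ on $[1,2]$.

Given a smooth function $u$, we evaluate these quantities at $w=|du|$, write $\nu=\nabla u/w$, and put
\begin{equation} \label{2.5}
{\mathcal M}u=\Div(s\nu),\qquad
\widetilde h=c^{\frac2{n-1}}\left(h+\tau^2\,\nu^\flat\otimes\nu^\flat\right).
\end{equation}
Both $s\nu$ and $\widetilde h$ are smooth functions of $du$, including at $du=0$, where $\widetilde h=h$.
We have ${\mathcal M}u=m^{ij}(du)\nabla_i\nabla_ju$, where the eigenvalues of $m$ are $s/w$ and
$\frac{ds}{dw}$. They lie in $(0,2]$.

\begin{lemma} \label{lem2}
We have $|du|_{\widetilde h}\le3$. If $F={\mathcal M}u$ then at points where $du\ne0$,
\begin{equation} \label{2.6}
c^{\frac2{n-1}}R_{\widetilde h}\ge R+s\left(aF^2+2\nu F\right).
\end{equation}
\end{lemma}

\begin{proof}
As $n\ge3$, we have $|du|_{\widetilde h}=wc^{\frac{n-2}{n-1}}\le w\sqrt c$. This is at most $2$ if $w\le2$, and
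at most $\sqrt8$ if $w\ge2$.

Put $\overline h=h+\tau^2\nu^\flat\otimes\nu^\flat$ and $\phi=\log c$. Then
\begin{equation} \label{2.7}
c^{\frac2{n-1}}R_{\widetilde h}
=R_{\overline h}-2\triangle_{\overline h}\phi-\tfrac{n-2}{n-1}|d\phi|^2_{\overline h}
\ge R_{\overline h}-2\triangle_{\overline h}\phi-|d\phi|^2_{\overline h}.
\end{equation}
Let $\Sigma$ denote a level set of $u$, with second fundamental form $\II$ and mean curvature $H=\Div\nu$.
A prime will mean the derivative along $\nu$. Locally $h=w^{-2}du^2+h_u$ and $\overline h=e^{2y}du^2+h_u$,
where $y=-\log w-\phi$. The Gauss equation and the evolution of the mean curvature give
\begin{equation} \label{2.8}
R_{\overline h}=R_\Sigma-2\triangle_\Sigma y-2|\nabla^\Sigma y|^2-2c(cH)'-c^2H^2-c^2|\II|^2 .
\end{equation}
The same formula, with $c$ replaced by $1$ and $y$ by $-\log w$, gives $R$. Also,
\begin{equation} \label{2.9}
\triangle_{\overline h}\phi=\triangle_\Sigma\phi+\langle\nabla^\Sigma y,\nabla^\Sigma\phi\rangle+cc''+cc'H,
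\qquad |d\phi|_{\overline h}^2=|\nabla^\Sigma\phi|^2+(c')^2 .
\end{equation}
Subtract $R$ from the right-hand side of (\ref{2.7}). The terms with tangential derivatives add up to
\[
|\nabla^\Sigma\log w|^2-|\nabla^\Sigma y|^2=k(2-k)|\nabla^\Sigma\log w|^2\ge0 .
\]
Since $F=sH+s'$ and $ss''+cc''=-(\alpha')^2$, the other terms add up to
\[
2s^2H'+4ss'H+s^2H^2+s^2|\II|^2-2cc''-(c')^2=F^2+2sF'+s^2|\II|^2+(\alpha')^2 .
\]
Applying the Cauchy--Schwarz inequality to $F=sH+c\alpha'$ gives
$s^2|\II|^2+(\alpha')^2\ge\frac{F^2}{n-s^2}$. Finally, $1+\frac1{n-s^2}-as$ is decreasing on $[0,1]$ and
vanishes at $s=1$. This proves (\ref{2.6}).
\end{proof}

\subsection*{Lengthening a band}
In what follows, $r$ and $r_\pm$ are large enough that $\{t\le r-3\}$, and likewise $\{t\le r_\pm-3\}$,
is nonempty and contains $\partial M$. Put $b_r=\theta(|t-r|)$ and
\[
K(r,L)=2+2n(L+2)\max|\nabla^2b_r| .
\]

\begin{lemma} \label{lem3}
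Let $r_+>r_-+4$, $L>0$, $\Lambda>0$ and $\sigma\ge0$. Put $B=\{r_-\le t\le r_+\}$. Suppose that
$f\in C^\infty(M)$ satisfies
\begin{itemize}
\item On $\{|t-r_-|\le2\}$, $f$ is constant and at least $K(r_-,L)$,
\item On $\{|t-r_+|\le2\}$, $f+\Lambda L$ is constant and at most $-K(r_+,L)$, and
\item On $B$, we have $R>\sigma$ and
\begin{equation} \label{2.10}
R+a(f+\Lambda z)^2+2\Lambda-2|df|>\sigma\qquad\text{for all }z\in[0,L].
\end{equation}
\end{itemize}
Then $h$ can be changed on a compact subset of $\{r_-<t<r_+\}$ so that the scalar curvature on $B$ is still
greater than $\sigma$, and every curve from $\{t=r_-\}$ to $\{t=r_+\}$ has length at least $L/3$.
\end{lemma}

The useful feature is the term $2\Lambda$ in (\ref{2.10}). It is available because the deformation has
almost no effect where $|du|\le1$.

\begin{proof}
Fix $\epsilon$ so that $R-2\epsilon|df|>\sigma$ on $B$. Embed a neighborhood of $\{r_--2\le t\le r_++2\}$
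isometrically in a closed $n$-manifold $N$. Extend $f$ smoothly to $N$, and extend $b_{r_\pm}$ by $1$. For
small $\delta>0$, put $\beta(z)=e^{(z-L)/\delta}-e^{-z/\delta}$. Note that $\beta'\ge|\beta|/\delta$. On $N$,
consider the equation
\begin{equation} \label{2.11}
{\mathcal M}u=F,\qquad F=f+\Lambda u+\beta(u).
\end{equation}

{\em Existence.} Let $u$ be a solution. Evaluating at the extrema of $u$, and using that
$\Lambda z+\beta(z)$ is increasing, gives $|\Lambda u+\beta(u)|\le\max|f|$. Hence $|F|\le2\max|f|$, and
$-1\le u\le L+1$ if $\delta$ is small. To bound the gradient, put $X=s\nu$ and use the identity
\[
\nu(\Div X)=\Div(\nabla_\nu X)-\tr(\nabla\nu\circ\nabla X)-\Ric(\nu,X)
\]
at a positive maximum of $w$. Since $\nabla_\nu X=m(\nabla w)$, the first term on the right equals
$m^{ij}\nabla_i\nabla_jw\le0$ there. The trace equals $s|\nabla^2u|^2/w^2\ge0$. Thus
$\nu F\le\max|\Ric|$ at this point. On the other hand,
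\begin{equation} \label{2.12}
\nu F\ge(\Lambda+\beta'(u))w-|df| .
\end{equation}
Hence $\Lambda w\le\max|\Ric|+\max|df|$ on $N$. The equation is therefore uniformly elliptic, and $u$ is
bounded in some $C^{1,\vartheta}$, independently of $\delta$ \cite[Theorem 13.1]{GT}. The $j$-th derivative of $\beta$ is
$O(\delta^{-j})$ on the range of $u$, so Schauder theory bounds each higher norm of $u$ by a power of
$\delta^{-1}$. These estimates hold uniformly when $f$ is replaced by $\lambda f$, $\lambda\in[0,1]$. For
$\lambda=0$ there is a constant solution, and the linearized operator $\Div(m\nabla\,\cdot\,)-\Lambda-\beta'(u)$ is
always invertible. By the continuity method, (\ref{2.11}) has a smooth solution $u$.

{\em Behavior near the boundary of $B$.} Suppose that $u-(L+2)b_{r_-}$ has a positive maximum. As
$u\le L+1$, it occurs where $|t-r_-|<2$. At that point $u>0$, so
\[
K(r_-,L)-1\le F={\mathcal M}u\le{\mathcal M}\big((L+2)b_{r_-}\big)\le K(r_-,L)-2,
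\]
a contradiction. Arguing similarly with the lower barrier $L-(L+2)b_{r_+}$, we obtain
\begin{equation} \label{2.13}
u\le0\ \text{ on }\{|t-r_-|\le1\},\qquad u\ge L\ \text{ on }\{|t-r_+|\le1\}.
\end{equation}
On $\{|t-r_\pm|\le1\}$ the function $f$ is constant. Let $z_\pm$ be the root of $f+\Lambda z+\beta(z)=0$ there.
For small $\delta$, we have $z_-\in[-1,0]$ and $z_+\in[L,L+1]$. Since $\beta'\ge\delta^{-1}$ on these two intervals,
\[
m^{ij}\nabla_i\nabla_j(u-z_\pm)=\Gamma\,(u-z_\pm),\qquad \Gamma\ge\delta^{-1},\qquad|u-z_\pm|\le1 .
\]
For small $\delta$, the function $\cosh(\delta^{-1/3}(t-r_\pm))/\cosh(\delta^{-1/3})$ is a supersolution of this
linear equation, so it bounds $|u-z_\pm|$. Thus on $\{|t-r_\pm|\le\frac12\}$, the function $u-z_\pm$ goes to zero faster than any
power of $\delta$. Interpolating with the Schauder bounds, $u-z_\pm\to0$ in $C^3$ on
$\{|t-r_\pm|\le\frac14\}$. Hence $\widetilde h\to h$ in $C^2$ on these collars as $\delta\to0$.

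{\em Scalar curvature.} We claim that $R_{\widetilde h}>\sigma$ on $B$ if $\delta$ is small. Where $0<w\le1$,
equations (\ref{2.4}), (\ref{2.6}) and (\ref{2.12}) give $R_{\widetilde h}\ge R-2\epsilon|df|$, since $c\le1$. This
also holds where $w=0$, by continuity and because $\widetilde h=h$ on the interior of $\{w=0\}$. Where
$w\ge1$, we have
\[
c^{\frac2{n-1}}R_{\widetilde h}\ge(1-s)R+s\left(R+aF^2+2\Lambda+2\beta'(u)-2|df|\right),
\]
so it suffices to show that the last expression in parentheses exceeds $\sigma$. If $|\beta(u)|\ge\sqrt\delta$
then this is true because $\beta'(u)\ge\delta^{-1/2}\ge|df|$. If $|\beta(u)|<\sqrt\delta$ then $u\in[0,L]$ and
$F=f+\Lambda u+O(\sqrt\delta)$, so it follows from (\ref{2.10}) and the compactness of $B\times[0,L]$.

Fix a cutoff function of $t$ that is supported in $(r_-,r_+)$ and equals one on
$[r_-+\frac14,r_+-\frac14]$. Use it to interpolate between $h$ and $\widetilde h$. For small $\delta$, the
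resulting metric has scalar curvature greater than $\sigma$ on $B$. The length bound follows from
(\ref{2.13}) and $|du|_{\widetilde h}\le3$.
\end{proof}

\subsection*{Completeness}
We first construct barrier functions. This is where the lower bound on $\kappa$ enters. Put
$q=\frac12(a-\frac1\kappa)>0$. Given $K>0$, mollify $\max(x,1/K)$ to get a smooth function $\mu(x)$ with
$\mu(x)\ge x$, $0\le\mu'\le1$, and $\mu(x)=1/K$ for $x\le0$. Given $r$ and a choice of sign, put
\begin{equation} \label{2.14}
\ell=\pm qe^{-\psi}(r-t),\qquad G=\frac1{\mu(\ell)} .
\end{equation}
Then $G=K$ where $\ell\le0$. Where $\ell>0$, we have $G\le1/\ell$ and $|d\ell|\le\ell|d\psi|+q$. Hence,
whatever the value of $K$,
\begin{equation} \label{2.15}
|dG|\le G|d\psi|+qG^2,\qquad\text{so}\qquad 2|dG|\le\kappa|d\psi|^2+aG^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop1}]
Given $r_-$, we find $r_+$, $\Lambda$ and $f$ to which Lemma \ref{lem3} applies with $L=1$ and $\sigma=0$.
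Let $p$ be a smooth function that equals $K(r_-,1)$ on $\{t\le r_-+2\}$ and vanishes on $\{t\ge r_-+3\}$.
Choose $\Lambda>4\max|dp|$. For large constants $A$ and $T$, put
\[
\chi=1-\big(1-\theta(\psi/A)\big)\big(1-\theta(t/T)\big).
\]
Then $\chi=0$ on $\{t\le r_-+3\}$, and $\chi=1$ outside of the compact set $S=\{\psi\le2A,\ t\le2T\}$. As
$|d\chi|\le\frac2A|d\psi|+\frac2Te^{2A}$, we have
\begin{equation} \label{2.16}
2\Lambda|d\chi|\le\kappa|d\psi|^2+\frac{4\Lambda^2}{\kappa A^2}+\frac{4\Lambda e^{2A}}T
\le\kappa|d\psi|^2+\frac\Lambda2,
\end{equation}
provided that we first take $A$ large and then take $T$ large.

For $r_+>2T+2$, let $G$ be as in (\ref{2.14}) with $\ell=qe^{-\psi}(r_+-2-t)$ and $K=K(r_+,1)$. Put
\[
f=p-\chi\,(\Lambda+G).
\]
The first two hypotheses of Lemma \ref{lem3} hold. As $r_+\to\infty$, both $G$ and $dG$ go to zero uniformly on
$S$, by (\ref{2.15}) and the bound $G\le1/\ell$. Hence for large $r_+$, equation (\ref{2.16}) shows that on $S$,
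\[
R+2\Lambda-2|df|>\Lambda-2|d(\chi G)|>0 .
\]
Outside of $S$, we have $df=-dG$ and $f+\Lambda z\le-G$ for all $z\in[0,1]$, so (\ref{2.10}) follows from
(\ref{2.15}).

Thus we can give some band beyond $\{t=r_-\}$ a width of at least $\frac13$, while keeping the scalar
curvature positive. Do this for a sequence of disjoint bands going to infinity. A divergent curve crosses
infinitely many of them, so the resulting metric is complete.
\end{proof}

\subsection*{Uniform positivity}
For part (b) of Theorem \ref{thm1}, rescale so that $-\gamma\triangle_g+R_g\ge1$. By \cite[Theorem 1]{FCS},
there is a positive solution of $-\gamma\triangle_g\varphi+R_g\varphi=\varphi$. Then (\ref{2.2}) reads
$R=e^{2\psi}+\kappa|d\psi|^2$. Fix $D$ so that $\frac1{\kappa q^2D^2}+\frac{10}{qD^2}\le\frac12$, and take
$r_+=r_-+3D+4$. Given any $L>0$, define $G_\pm$ by (\ref{2.14}), with constants $K(r_\pm,L)+1$ and with
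\[
\ell_-=qe^{-\psi}(t-r_--2),\qquad\ell_+=qe^{-\psi}(r_+-2-t).
\]
This time put $\chi=\theta((t-r_--2)/D)$ and $f=(1-\chi)G_--\chi G_+$. Where $D\le t-r_--2\le2D$, we have
$G_\pm\le e^\psi/(qD)$, so
\[
2|df|\le\frac{2e^\psi|d\psi|}{qD}+\frac{10e^{2\psi}}{qD^2}\le\kappa|d\psi|^2+\frac12e^{2\psi}.
\]
Elsewhere $f$ is $G_-$ or $-G_+$, and (\ref{2.15}) applies. In either case,
$R+af^2-2|df|\ge\frac12e^{2\psi}$. Hence Lemma \ref{lem3} applies with $\Lambda$ sufficiently small and
$\sigma=\frac14\min_Be^{2\psi}$. Neither $B$ nor $\sigma$ depends on $L$.

Cover a neighborhood of infinity by consecutive such bands $B_1,B_2,\ldots$, with constants $\sigma_j$.
Lengthen $B_j$ using some $L_j\ge1$ with $\sigma_{j+1}L_j^2\ge j$. The new metric is complete and has positive
scalar curvature. If $d$ is the distance from a basepoint on the inner side of $B_1$ then $d^2R\ge j/9$ on $B_{j+1}$.
Wang and Zhu \cite[Theorem 1.1]{WZ} showed that if $n\ge3$ and $M$ has a complete metric with $R>0$ and
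$\liminf_{d\to\infty}d^2R>\frac{n-1}n$, then $M$ has a complete metric with uniformly positive scalar curvature.
This finishes the proof of Theorem \ref{thm1}.

\begin{remark} \label{rem1}
Let $(X,g_X)$ be a complete $(n-1)$-manifold. On $\R\times X$, put $g=dx^2+\cosh^2(x)\,g_X$ and
$\varphi=(\cosh x)^{-\frac{n-1}2}$. A direct computation gives
\begin{equation} \label{2.17}
-\frac{4n}{n-1}\triangle_g\varphi+R_g\varphi=\frac{2+R_X}{\cosh^2x}\,\varphi .
\end{equation}
If $X$ is a flat torus then the right-hand side is positive, but $\R\times X$ has no complete metric of
positive scalar curvature \cite{GL}. So the range of $\gamma$ in Theorem \ref{thm1}(a) cannot be enlarged.
\end{remark}

\begin{remark} \label{rem2}
Let $X$ be a closed connected manifold of dimension $n-1\ge2$. Suppose that $[0,\infty)\times X$ has a
complete metric with $-\gamma\triangle+R\ge0$ in the interior, for some $0<\gamma<\frac{4n}{n-1}$. Then it has a
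complete metric with positive scalar curvature. To see this, add a nonzero nonnegative potential
supported in $(0,1)\times X$, use Lemma \ref{lem1}, and apply Proposition \ref{prop1} to $[1,\infty)\times X$.
\end{remark}

\section{Proof of Theorem \ref{thm2}} \label{sect3}

The hypersurfaces come from the next proposition, which has no curvature assumption.

\begin{proposition} \label{prop2}
Let $M$ be a complete connected noncompact Riemannian manifold without boundary, of dimension
$2\le n\le7$. Let $\xi\in\HH^1(M;\Z)$ and let $K\subset M$ be compact. Then there is a complete cooriented
stable minimal immersion $\iota:\Sigma^{n-1}\to M$ such that $\iota^{-1}(K)$ is compact and $\iota$ has
intersection number $\xi(c)$ with every loop $c$ in $K$.
\end{proposition}

Choose a precompact open set $U\supset K$, and an exhaustion $U\Subset M_1\Subset M_2\Subset\cdots$ of $M$
by connected smooth open sets. Let $\omega$ be a smooth closed $1$-form representing $\xi$. For
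$v\in BV(M_j)$, we say that $\omega+dv$ is {\em minimizing} if its total variation on $M_j$ cannot be
decreased by a compactly supported change of $v$. Let $\mu_j$ be the infimum of $\int_U|\omega+dv|$ over all such
minimizing forms, with arbitrary boundary values. The sequence $\mu_j$ is nondecreasing, and the
main point is that it is bounded.

Roughly speaking, if it were not then a minimizing form on a large domain would look, after rescaling,
like an exact one. We would then be able to cone off any symmetric family of exact minimizers and get
a family of one higher dimension. This cannot go on forever.

Let ${\mathcal Z}_j$ be the set of measurable vector fields $Z$ on $M_j$ with $|Z|\le1$ and $\Div Z=0$
weakly. We say that $v\in W^{1,1}(M_j)$ is {\em $(j,\epsilon)$-adapted} to $Z\in{\mathcal Z}_j$ if
\begin{equation} \label{3.1}
\int_{M_j}\big(|dv|-dv(Z)\big)<\epsilon\qquad\text{and}\qquad\int_Udv(Z)>1 .
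\end{equation}
This condition is open in the norm topologies, is convex in $v$ and in $Z$ separately, and is invariant under
$(v,Z)\mapsto(-v,-Z)$.

\begin{lemma} \label{lem4}
There are $\epsilon_0>0$ and $N$ so that no odd continuous map $S^N\to W^{1,1}(M_1)$ has each of its
values $(1,\epsilon_0)$-adapted to some element of ${\mathcal Z}_1$.
\end{lemma}

\begin{proof}
Let ${\mathcal T}_\epsilon\subset{\mathcal Z}_1$ be the set of fields to which some function is
$(1,\epsilon)$-adapted. We claim that for some $\epsilon_0$, the weak-$*$ closure of ${\mathcal T}_{\epsilon_0}$
does not contain zero.

If not, there are $\epsilon_i\to0$, fields $Z_i\rightharpoonup0$, and functions $v_i$ that are
$(1,\epsilon_i)$-adapted to $Z_i$. We can assume that $v_i$ is smooth. By the coarea formula, there is a regular superlevel set $E_i$
of $v_i$, with inward normal $\nu$, such that
\begin{equation} \label{3.2}
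e_i:=\int_{\partial E_i}\big(1-\langle Z_i,\nu\rangle\big)<\epsilon_i\Area(\partial E_i\cap U),
\end{equation}
and such that $\int_{\partial E_i}\chi\langle Z_i,\nu\rangle=-\int_{E_i}d\chi(Z_i)$ for all $\chi\in C^1_c(M_1)$.
(The latter holds for almost every level. Boundaries are taken in $M_1$.) Hence if $0\le\chi\le1$ then
\begin{equation} \label{3.3}
\int_{\partial E_i}\chi\le e_i+\Big|\int_{E_i}d\chi(Z_i)\Big| .
\end{equation}
The right-hand side is unchanged if $E_i$ is replaced by its complement. Taking $\chi=1$ on $U$ shows that
$\Area(\partial E_i\cap U)$ is bounded, so $e_i\to0$. Then the areas of the $\partial E_i$ are locally bounded,
and after passing to a subsequence, the $E_i$ converge in $L^1_{loc}$. As $Z_i\rightharpoonup0$, the right-hand
side of (\ref{3.3}) goes to zero. Since $M_1$ is connected, we can assume after taking complements that the
limit is empty.

Let $B_{2\rho}\Subset M_1$ be a small ball and put $W(r)=\vol(E_i\cap B_r)$. For almost all $r<2\rho$,
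equation (\ref{3.3}) gives $\Area(\partial E_i\cap B_r)\le e_i+W'(r)$. The isoperimetric inequality then gives
$W^{1-1/n}\le C(e_i+2W')$. If $W'>e_i$ almost everywhere on $[\rho,2\rho]$ then integration gives a positive
lower bound on $W(2\rho)$ that is independent of $i$, which is impossible for large $i$. Hence
$\Area(\partial E_i\cap B_\rho)\le2e_i$. Covering $\overline U$ by finitely many such balls, we get
$\Area(\partial E_i\cap U)\le Ce_i$. This contradicts (\ref{3.2}) and proves the claim.

It follows that there is a bounded linear map $\Pi$, from bounded vector fields to some $\R^N$, that does not
vanish on ${\mathcal T}_{\epsilon_0}$. Suppose that $p\mapsto v_p$ is a map as in the statement. Using a partition
of unity on $S^N$, we can choose fields $Z_p$, continuous in $p$, to which the $v_p$ are adapted. Then $v_p$ is
also adapted to $\frac12(Z_p-Z_{-p})$. Hence $p\mapsto\Pi(Z_p-Z_{-p})$ is an odd map $S^N\to\R^N$ without zeros,
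contradicting the Borsuk--Ulam theorem.
\end{proof}

\begin{lemma} \label{lem5}
The sequence $\mu_j$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $\mu_j\to\infty$. We show by induction on $d\ge-1$ that for all $j$ and $\epsilon\in(0,1)$, there is an
odd continuous map $S^d\to W^{1,1}(M_j)$, each of whose values is $(j,\epsilon)$-adapted to some field. This
contradicts Lemma \ref{lem4}. For $d=-1$ there is nothing to show.

Given $j$ and $\epsilon$, put $\Theta=\int_{M_j}|\omega|$ and choose $J\ge j$ so that
\begin{equation} \label{3.4}
1+2\Theta<\epsilon\,(\mu_J-2-\Theta).
\end{equation}
Let $p\mapsto v_p$ be the map on $S^d$ given by the inductive hypothesis for $(J,\epsilon/4)$. For an
integrable $1$-form $\eta$ on $M_J$, put
\[
\|\eta\|=\inf_{\phi\in C_c^\infty(M_J)}\int_{M_J}|\eta+d\phi|=\max_{Z\in{\mathcal Z}_J}\int_{M_J}\eta(Z),
\]
where the equality is the Hahn--Banach theorem. Regard the closed upper hemisphere of $S^{d+1}$ as the cone
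on $S^d$, with points $x=(p,\lambda)$, where $\lambda=0$ is the equator and $\lambda=1$ is the pole. (If $d=-1$
then there is only the pole.) Put
\[
\eta_x=(1-\lambda)\,dv_p+\lambda\omega .
\]
Using a partition of unity on $\{\lambda>0\}$, choose $Z_x\in{\mathcal Z}_J$, norm continuous in $x$, so that
\begin{equation} \label{3.5}
\int_{M_J}\eta_x(Z_x)>\|\eta_x\|-\lambda .
\end{equation}

First, whenever $\lambda>0$, some function is $(j,\epsilon)$-adapted to $Z_x$. To see this, let $\phi_i$ be a
minimizing sequence for $\|\eta_x\|$ and put $w_i=\lambda^{-1}((1-\lambda)v_p+\phi_i)$, so that
$\omega+dw_i=\lambda^{-1}(\eta_x+d\phi_i)$. A subsequence of the $w_i$ converges in $L^1$ to some
$w\in BV(M_J)$. By the usual cut and paste argument, $\omega+dw$ is minimizing; cf.~\cite[Lemma 9.1]{Giusti}.
Lower semicontinuity and (\ref{3.5}) imply that for large $i$,
\[
\int_U|\omega+dw_i|>\mu_J-1,\qquad\int_{M_J}\big(|\omega+dw_i|-(\omega+dw_i)(Z_x)\big)<1 .
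\]
The last integrand is nonnegative, so
\[
\int_{M_j}\big(|dw_i|-dw_i(Z_x)\big)<1+2\Theta,\qquad\int_Udw_i(Z_x)>\mu_J-2-\Theta .
\]
By (\ref{3.4}), the function $w_i/(\mu_J-2-\Theta)$ is $(j,\epsilon)$-adapted to $Z_x$.

Second, there is some $\lambda_0\in(0,1)$ so that $2v_p$ is $(j,\epsilon)$-adapted to $Z_x$ whenever
$0<\lambda<\lambda_0$. Indeed, $\int_{M_J}|dv_p|<\|dv_p\|+\frac\epsilon4$ and $\int_U|dv_p|>1$, while (\ref{3.5}) gives
$\int_{M_J}dv_p(Z_x)\ge\|dv_p\|-O(\lambda)$, uniformly in $p$. Hence for small $\lambda$ we have
$\int_{M_J}(|dv_p|-dv_p(Z_x))<\frac\epsilon2$, and therefore $\int_Udv_p(Z_x)>\frac12$.

A function that is adapted to $Z_x$ is also adapted to the nearby fields. By convexity, a partition of unity now
gives a continuous map from the closed hemisphere to $W^{1,1}(M_j)$ that equals $2v_p$ on the equator, and
whose value at any other $x$ is $(j,\epsilon)$-adapted to $Z_x$. Its odd extension to $S^{d+1}$ completes the
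induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
By Lemma \ref{lem5}, there are minimizing forms $\omega+dv_j$ on $M_j$ with $\int_U|\omega+dv_j|\le C$. Let
$\pi:\widehat M\to M$ be the $\Z$-cover classified by $\xi$, which may be disconnected, and let $T$ generate the
$\Z$-action. Write $\pi^*(\omega+dv_j)=du_j$, with $u_j\circ T=u_j+1$.

The function $u_j$ has least gradient in $\pi^{-1}(M_j)$. For suppose that $\phi$ is a $BV$ function whose
support is compact and meets each fiber in at most $k$ points. If $\pi_*\phi$ is its sum over the fibers then
by convexity,
\[
0\le\int_{M_j}\Big(\big|\omega+dv_j+\tfrac1kd\pi_*\phi\big|-|\omega+dv_j|\Big)
\le\frac1k\int\big(|du_j+d\phi|-|du_j|\big).
\]
Hence $u_j$ is locally bounded and its superlevel sets minimize perimeter \cite[Theorem 1]{BDG}. By the coarea formula, one
of them, $E_j$, has perimeter at most $C$ in $\pi^{-1}(U)$. Its boundary is smooth since $n\le7$ \cite{Giusti}.
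As $u_j\circ T=u_j+1$, the projection of $\partial E_j$ has intersection number $\xi(c)$ with each loop $c$ in $M_j$.

Choose an open set $U'$ with $K\subset U'\Subset U$, and a precompact open set $O\subset\widehat M$ with
$\pi(O)=U'$. By the monotonicity formula, the number of integers $i$ such that $\partial E_j$ meets $T^iO$ is
bounded independently of $j$. After passing to a subsequence, the set of these integers has the form
$\bigcup_{l=1}^m(i_{j,l}+I_l)$, where the finite sets $I_l$ do not depend on $j$, and
$|i_{j,l}-i_{j,l'}|\to\infty$ for $l\ne l'$. By the compactness theorem for perimeter minimizers, we can assume
that $T^{-i_{j,l}}E_j$ converges to a perimeter minimizer $E^l\subset\widehat M$, with the boundaries converging
smoothly on compact sets. The hypersurface $\partial E^l$ is properly embedded, hence complete, and it is
cooriented and stable. It meets $T^iO$ only if $i\in I_l$. Put $\Sigma=\bigsqcup_l\partial E^l$ and let $\iota$ be
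given by $\pi$. Then $\iota^{-1}(K)$ is compact. Over a neighborhood of $K$, the immersion $\iota$ is the smooth limit of the
projections of the $\partial E_j$, so it has the same intersection numbers.
\end{proof}

We can now prove Theorem \ref{thm2}. For part (a), take $\Sigma$ from Proposition \ref{prop2}. By (\ref{1.1}), we
have $-2\triangle+R_\Sigma\ge R_M>0$. Apply Lemma \ref{lem1}, equation (\ref{2.2}) and Proposition \ref{prop1} to
each component.

For part (b), extend $M$ to a complete manifold without boundary, with no curvature condition on the added
part. Apply Proposition \ref{prop2}, with $K$ a collar $[0,1]\times\partial M$ in $M$. Choose $x\in(0,1)$ so that
$\iota$ is transverse to $\{x\}\times\partial M$. The manifold $M'=M-([0,x)\times\partial M)$ is diffeomorphic to
$M$. Let $\Sigma'$ be the union of the components of $\iota^{-1}(M')$ that have nonempty boundary. It is complete,
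and its boundary is compact and dual to $\xi|_{\partial M'}$. Lemma \ref{lem1}, applied to the components of the
preimage of the interior of $M$, gives a positive function $\varphi$ on $\Sigma'$ with
$-2\triangle\varphi+R_{\Sigma'}\varphi>0$. By (\ref{2.2}) and Proposition \ref{prop1}, $\Sigma'$ has a complete metric
with positive scalar curvature. Theorem \ref{thm2} follows.

\section{Discussion} \label{sect4}

By Theorem \ref{thm1}, any topological obstruction to complete metrics of positive scalar curvature also
obstructs the spectral condition. For example, You and Zhang \cite{YZ} showed that if the interior of a
three dimensional handlebody has a complete metric with $R\ge0$ then its genus is at most one. It follows that
in genus greater than one, there is a complete metric with $-\gamma\triangle+R\ge0$ if and only if $\gamma\ge6$.
For the ``if'' direction, take $X$ in (\ref{2.17}) to be a noncompact hyperbolic surface. Similarly, part (b) shows
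that if a noncompact $n$-manifold, $n\ge3$, has no complete metric of uniformly positive scalar curvature, then for any
complete metric with $R\ge-n(n-1)$, the bottom of the spectrum of $-\triangle$ is at most $\frac{(n-1)^2}4$.
Compare \cite{MW} for dimension three.

Since $4<\frac{4n}{n-1}$, Theorem \ref{thm1} covers Perelman's modified scalar curvature
\[
R_\infty=R-2\triangle\phi-|d\phi|^2=e^{-\phi/2}(-4\triangle+R)e^{\phi/2}.
\]
It therefore covers the smaller quantities $R_q$, $q>0$, of \cite{Lott2} and \cite[Remark 1]{Lott}, and the torus-stabilized
scalar curvature of \cite{Gromov2,SWWZ}. If a torus acts freely and isometrically on a complete manifold with positive
scalar curvature, then O'Neill's formula shows that the quotient has $R_\infty>0$, where $e^\phi$ is the volume of
the orbits. So the quotient, if its dimension is at least three, has a complete metric with positive scalar
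curvature.

Lott suggested in \cite{Lott} that an end $[0,\infty)\times X$ with positive scalar curvature should be related
to almost nonnegative scalar curvature on $X$. Remark \ref{rem2} gives a quantitative sufficient condition of
this kind. Suppose that $\dim X\ge2$ and that $g(t)$, $t\ge1$, are metrics on $X$ whose volume forms are constant multiples of
each other, with
\begin{equation} \label{4.1}
R_{g(t)}\ge\frac14|\dot g|^2-\frac1{t^2}.
\end{equation}
For the metric $dt^2+g(t)$ and the weight $e^\phi=t/\vol(g(t))$, one finds
$R_\infty=R_{g(t)}-\frac14|\dot g|^2+t^{-2}\ge0$. Hence $[0,\infty)\times X$ has a complete metric of positive scalar
curvature. For instance, let $X$ be a principal $T^p$-bundle over a closed $q$-manifold with nonnegative scalar
curvature. Scale the fiber by $\varepsilon t^{-\alpha}$ and the base by $t^\beta$, where $\alpha+2\beta=1$. Then
$R_{g(t)}\ge-C\varepsilon^2t^{-2}$ and $\frac14|\dot g|^2=(p\alpha^2+q\beta^2)t^{-2}$. We can arrange (\ref{4.1})
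whenever $\frac1p+\frac4q>1$. For $p=1$ this recovers \cite[Theorem 2]{Lott} for principal bundles.

In the other direction, Theorem \ref{thm2}(b) gives a necessary condition that can be iterated. For a space $Y$,
let $\HH_k^{\rm end}(Y)\subset\HH_k(Y;\Z)$ consist of the classes $\rho_*[\partial M]$, where $M$ is a complete oriented
$(k+1)$-manifold with positive scalar curvature and compact boundary, and $\rho:M\to Y$ is continuous. Then for all
$\xi\in\HH^1(Y;\Z)$,
\begin{equation} \label{4.2}
\xi\cap\HH_k^{\rm end}(Y)\subset\HH_{k-1}^{\rm end}(Y),\qquad3\le k\le6 .
\end{equation}
This is the analog for ends of Schick's formulation \cite{Schick} of the descent for closed manifolds.

Two questions are left open here. We do not know whether the immersion in Theorem \ref{thm2} can be made proper;
the proof controls it over one compact set at a time. And we have not determined all of the cross-sections $X$
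that can occur. In particular, (\ref{4.2}) does not decide the case of three dimensional manifolds of type
$\operatorname{Sol}$, which was raised in \cite{Lott}.

\end{document}
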